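\documentclass[12pt]{amsart}
\usepackage{amssymb}

\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\BA}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
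\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oY}{\mathring{\mathcal Y}}
\newcommand{\oZ}{\mathring Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gv}{\mathfrak g^\vee}
\newcommand{\nv}{\mathfrak n^\vee}
\newcommand{\bt}{\mathbf t}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title[Zastava spaces and the determinant line bundle]
{Kazhdan-Lusztig conjecture via zastava spaces\\
and the determinant line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

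\begin{abstract}
Braverman, Finkelberg and Nakajima constructed an action of the Langlands dual
Lie algebra on the intersection cohomology complexes of zastava spaces,
identified its localizations with Verma modules, and obtained the
Kazhdan-Lusztig conjecture as a consequence. We give a short proof of their
theorem without the derived Satake equivalence. The Lie algebra acts by the
matrix coefficients of the first Chern class of the determinant line bundle,
and its relations hold because two Chern classes commute.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The setup}
Fix an almost simple simply connected complex group $G$ with a maximal torus
$T$, and write $\gv$ for the Langlands dual Lie algebra. The zastava space
$Z^\alpha$ parametrizes based quasi-maps of degree $\alpha$ from $\PP^1$ to the
flag variety of $G$. These spaces are nested. Their union $Z$ carries an action
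of $\TT=T\times\CC^\times$ and the sheaf $\cF=\bigoplus_\alpha\IC(Z^\alpha)$.

The main theorem of Braverman, Finkelberg and Nakajima
\cite[Theorem~3.1]{BFN} embeds a version $\cU$ of the enveloping algebra of
$\gv$ into $\Ext^*_\TT(\cF,\cF)$. It also says that, after localization to the
fixed points of a one-parameter subgroup of $\TT$, the costalks, the stalks and
the multiplicity spaces of $\cF$ become Verma modules, dual Verma modules and
simple modules. The fixed points form a cell in a flag variety, so the
Kazhdan-Lusztig conjecture follows.

The hard step is to construct the action. In \cite{BFN} it comes from the
derived Satake equivalence \cite{BF}, which is lifted to dg-categories and then
de-equivariantized. The costalks away from the origin are found from a
factorization property of the resulting functor, based on \cite{ABBGM}. Here we
prove the whole theorem (Theorem~\ref{main} below) with none of these tools.

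\subsection{The action from one Chern class}
The sheaf $\cF$ is the restriction of a sheaf $\cI$ on a framed version of
Drinfeld's compactification. If $\cS_V$ is the perverse sheaf on the affine
Grassmannian attached to a representation $V$ of $G^\vee$, then
$\cS_V*\cI\simeq V\otimes\cI$ by \cite{BG}. The first Chern class of the
determinant line bundle acts on $\cS_V$, and so gives a matrix
$\Omega_V\in\End(V)\otimes\Ext^2_\TT(\cI,\cI)$. We show that
\[
 \Omega_V=\sum_i y_i\otimes\iota(y^i)+\frac\hbar2\,C,
\]
where $y_i,y^i$ are dual bases of $\gv$ and $C$ is the Casimir operator of $V$.
This formula is our definition of the action $\iota$. Four simple facts about
the Chern class do all the work.
\begin{enumerate}
\item It is additive under convolution, and compatible with fusion modulo
$\hbar$. This gives the shape of the formula.
\item On a convolution of two sheaves, the Chern classes of the two factors
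commute. This gives the commutation relations.
\item Its value at a single fixed point gives the highest weights, including
the shift by $\rho$.
\item The traces of its powers are endomorphisms of the unit object, that is,
characteristic classes. This gives the action of the center.
\end{enumerate}

There is a second simplification. The relevant strata of the stack are acyclic
and each has a $\TT$-fixed point, whereas the corresponding strata of $Z$ have
no such point, apart from the origin. On the stack all the costalks can
therefore be computed at once, without factorization.

\subsection{Earlier work}
The statement, the use of hyperbolic restriction, the description of the fixed
points, and the recognition of a universal Verma module by its graded character
are all due to \cite{BFN}. We prove what we need of them. The general method
goes back to the study of convolution algebras, see \cite{CG}.

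Ginzburg \cite{Gin} and Yun and Zhu \cite{YZ} turned the Chern class of the
determinant bundle into an element of $\gv$ by showing that it acts as a
primitive element on global cohomology. Section~\ref{action} applies their idea
to a Hecke eigensheaf, in the presence of loop rotation. The algebra that
results is that of Drinfeld's infinitesimal braid relations \cite{Dri}, which
act on tensor products with a $\gv$-module as in \cite{AS}. Determinant classes
on Laumon spaces are related to Casimir elements in \cite{FFFR}, and the
determinant bundle is also studied from the Langlands dual side in
\cite[\S4]{WW} and \cite[Appendix~B]{Mez}. An action of $\gv$ on the global
intersection cohomology of spaces of quasi-maps was constructed in \cite{FFKM}.
Equivariant costalks on the affine Grassmannian are expressed through universal
Verma modules in \cite{GR}.

The multiplicity formula alone has well-known proofs of other kinds
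\cite{BB,BK,Soe,EW}. They do not yield Theorem~\ref{main}, and we make no
comparison with them. The only earlier proof of Theorem~\ref{main} that we know
is the one in \cite{BFN}.

\subsection{What is used, and where}
Besides textbook facts on sheaves and on enveloping algebras, we use four
results. Each is also an input of \cite{BFN}, and none involves an action of
$\gv$ on a sheaf.
\begin{enumerate}
\item Hyperbolic restriction preserves purity (\S\ref{special}).
\item The geometric Satake equivalence for perverse sheaves (\S\ref{hecke}).
\item The Hecke property of the IC-sheaf of Drinfeld's compactification
(Theorem~\ref{BGthm}).
\item The dimensions of the stalks of this sheaf (Theorem~\ref{BFGMthm}).
\end{enumerate}
Section~\ref{formalism} sets up the localization, and Section~\ref{statements}
states the theorem. In Section~\ref{fixed} we find the fixed points and deduce
the multiplicity formula. Section~\ref{action} constructs the action, and
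Section~\ref{standard} identifies the modules. As in \cite{BFN}, central
characters are rational.

\section{Abstract formalism}\label{formalism}

\subsection{Specialization}\label{special}
Sheaves have complex coefficients. Put $\bt=\operatorname{Lie}T$ and
$S=H^*_\TT(\pt)=\CC[\bt][\hbar]$. We identify a character of $\TT$ with its
first Chern class; $\hbar$ is the projection to $\CC^\times$.

Let $Z$ be a union of affine $\TT$-varieties $Z^\alpha$ along closed embeddings,
and let $\cF=\bigoplus_\alpha\cF^\alpha$, where $\cF^\alpha=\IC(Z^\alpha)$. For
such direct sums, $\Ext^k_\TT(\cF,\cF)$ means
$\prod_\alpha\bigoplus_{\alpha'}\Ext^k_\TT(\cF^\alpha,\cF^{\alpha'})$. Suppose
that we have a homomorphism of graded $S$-algebras
$\cU\to\Ext^*_\TT(\cF,\cF)$.

Take $x=(\mu,n)\in\Spec S$, where $\mu$ is a cocharacter of $T$ and $n$ is a
positive integer. Let $\cU_x$ be the fiber of $\cU$ at $x$, and let $\TT_x$ be
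the image of $c\mapsto(\mu(c),c^n)$. Then $H^*_{\TT_x}(\pt)=\CC[\hbar]$. Let $X$
be the reduced fixed locus of $\TT_x$ and $\cA$ its attracting set, with closed
embeddings $X\xrightarrow{i}\cA\xrightarrow{j}Z$. The hyperbolic restriction of
$\cF$ is
\[
 \cF_x=i^*j^!\cF=\bigoplus_\alpha\cF^\alpha_x .
\]

The functor $i^*j^!$ takes pure equivariant complexes to pure complexes
\cite{Braden}. So, by \cite{BBD}, each $\cF_x^\alpha$ is a direct sum of shifted
simple perverse sheaves in the $\TT_x$-equivariant derived category. Fix such
decompositions. As $\TT_x$ is connected and acts trivially on $X$, they identify
$\Ext^*_{\TT_x}(\cF^\alpha_x,\cF^{\alpha'}_x)$ with
$\Ext^*(\cF^\alpha_x,\cF^{\alpha'}_x)[\hbar]$. Setting $\hbar=n$ and forgetting
the grading, we get an action of $\cU_x$ on $\cF_x$ by non-equivariant Ext
classes.

\subsection{Standard, costandard and simple modules}
Suppose that $X$ is of finite type and is partitioned into finitely many smooth
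connected strata $i_\nu\colon X_\nu\hookrightarrow X$, $\nu\in W_x$. We say that
$\cF_x$ is \emph{constant along the strata} if all the cohomology sheaves of
$i_\nu^!\cF_x$ and $i_\nu^*\cF_x$ are constant. In this case the fibers of the
total cohomology sheaves $\cH^*(i_\nu^!\cF_x)$ and $\cH^*(i_\nu^*\cF_x)$ are
$\cU_x$-modules. They are the \emph{standard} module $\Delta_{x,\nu}$ and the
\emph{costandard} module $\nabla_{x,\nu}$. Equivalently, they are the total
costalk and the total stalk of $\cF_x$ at a point of $X_\nu$. In \cite{BFN}
these are further decomposed according to local systems $\sigma$ on $X_\nu$;
constancy means that only the trivial $\sigma$ contributes.

\begin{Lemma}\label{image}
If $\cF_x$ is constant along the strata, then
\begin{equation}\label{decomp}
 \cF_x=\bigoplus_{\nu\in W_x}\IC(\overline{X_\nu})\otimes L_{x,\nu}
\end{equation}
for some graded vector spaces $L_{x,\nu}$. The $\cU_x$-module $L_{x,\nu}$ is the
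image of the map $\Delta_{x,\nu}\to\nabla_{x,\nu}$ induced by
$i_\nu^!\to i_\nu^*$.
\end{Lemma}

Here $\cU_x$ acts on $L_{x,\nu}$ by discarding the Ext classes of positive
degree between simple perverse sheaves.

\begin{proof}
A direct summand of a constant sheaf on a connected space is constant. So a
simple summand $\cG$ of $\cF_x$ is constant along the strata. Its support is an
irreducible union of strata, whence $\cG=\IC(\overline{X_{\nu'}})$ for some
$\nu'$. If $\nu\ne\nu'$, then $i_\nu^!\cG$ lives in degrees $>-\dim X_\nu$ and
$i_\nu^*\cG$ in degrees $<-\dim X_\nu$, so the map between their cohomology
sheaves is zero. If $\nu=\nu'$, it is an isomorphism in the single degree
$-\dim X_\nu$. The image is thus $L_{x,\nu}$, and Ext classes of positive degree
kill it by the same degree bound.
\end{proof}

Following \cite{BFN}, we call $x$ \emph{good} if $X$ is of finite type and the
nonzero modules $L_{x,\nu}$ are simple and pairwise non-isomorphic.

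\subsection{Localization}
Let $\cG$ be a $\TT_x$-equivariant complex on a variety on which $\TT_x$ acts
trivially. The equivariant cohomology groups of its stalks form a sheaf of
$\CC[\hbar]$-modules. We write $\spe(\cG)$ for the quotient of this sheaf by
$\hbar-n$. Let $k_\nu$ be the embedding of $X_\nu$ into $Z$.

\begin{Lemma}\label{local}
There are $\cU_x$-linear isomorphisms of sheaves
\[
 \cH^*(i_\nu^!\cF_x)\simeq\spe(k_\nu^!\cF),\qquad
 \cH^*(i_\nu^*\cF_x)\simeq\spe(k_\nu^*\cF).
\]
\end{Lemma}

\begin{proof}
The maps $i^!j^!\cF^\alpha\to i^*j^!\cF^\alpha\to i^*j^*\cF^\alpha$ are
functorial, so they commute with $\cU$. Their cones are restrictions of direct
images of complexes on $(Z^\alpha\cap\cA)\setminus X$ and on
$Z^\alpha\setminus\cA$. On these varieties $\TT_x$ has finite stabilizers, so
$\hbar$ is nilpotent in their equivariant cohomology, and hence on the cones.
Apply $i_\nu^!$ to the first map and $i_\nu^*$ to the second. Since $n\ne0$,
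both become isomorphisms after $\spe$. Finally, the chosen decomposition of
$\cF_x$ identifies $\spe(i_\nu^!\cF_x)$ with $\cH^*(i_\nu^!\cF_x)$, and likewise
for $i_\nu^*$.
\end{proof}

\section{Zastava spaces and enveloping algebras: the statement}
\label{statements}

\subsection{Notation}
Let $B_\pm$ be opposite Borel subgroups containing $T$, with unipotent radicals
$N_\pm$. Let $R$ be the root system of $G$ and $W$ the Weyl group. The
cocharacter lattice $\Lambda$ of $T$ is the coroot lattice. The positive coroots
generate the monoid $\Lambda_+$, which defines the order on $\Lambda$, and their
half-sum is $\rho$.

We have $\gv=\nv_-\oplus\bt^*\oplus\nv_+$, so the weights of $\gv$ lie in $\bt$.
We write $M(\nu)$, $\delta M(\nu)$ and $L(\nu)$ for the Verma, dual Verma and
simple module of highest weight $\nu$. Equip $\bt$ with the Killing form
$(\nu,\nu')=\sum_{\beta\in R}\langle\beta,\nu\rangle\langle\beta,\nu'\rangle$.
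Choose bases $y_i$, $y^i$ of $\gv$ consisting of weight vectors, dual for the
invariant form such that $C=\sum y_iy^i$ acts on $L(\eta)$ by
$(\eta,\eta+2\rho)$.

\subsection{The stack $\cY$ and zastava spaces}\label{stack}
For a fundamental weight $\omega$ of $G$, let $\cV_\omega$ be the irreducible
$G$-module of lowest weight $-\omega$, and fix a lowest weight vector
$v_\omega$. Put $v=(v_\omega)\in\prod_\omega\cV_\omega$. The orbit closure
$\overline{Gv}$ is the affine closure of $G/N_-$.

Let $z$ be the coordinate on $\PP^1$. Let $\cY$ classify the pairs
$(\cP,\kappa)$, where $\cP$ is a $G$-bundle on $\PP^1$ trivialized at $\infty$,
and $\kappa=(\kappa_\omega)$ is a section of the associated
$\overline{Gv}$-bundle over $\PP^1\setminus\{0\}$ with $\kappa(\infty)=v$. For
$\alpha\in\Lambda$, let $\cY^\alpha\subset\cY$ be the closed substack where each
$\kappa_\omega$ has a pole of order at most $\langle\omega,\alpha\rangle$ at
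$0$. It is a $B_-$-torsor over an open substack of Drinfeld's compactification
$\overline{\Bun}_{B_-}$ \cite[\S1.2]{BG}, namely the part of one component where
there is no defect at $\infty$. Let $\oY^\alpha\subset\cY^\alpha$ be the dense
open substack where the pole orders are exactly $\langle\omega,\alpha\rangle$
and the $\kappa_\omega$ do not vanish away from $0$. Note that $\oY^\gamma$ lies
in $\cY^\alpha$ if $\gamma\le\alpha$, and is disjoint from it otherwise.

An element $(t,c)\in\TT$ acts on $\cY$ by pulling back along $z\mapsto cz$,
changing the trivialization by $t$, and multiplying $\kappa_\omega$ by
$\omega(t)$. Let $\cP_\gamma$ be the $T$-bundle whose line bundle for a
character $\chi$ is $\cO(\langle\chi,\gamma\rangle\cdot0)$; we denote the
induced $G$-bundle in the same way. With the constant section $v$, it gives a
$\TT$-fixed point $p_\gamma$ of $\oY^\gamma$.

The stack $\oY^\gamma$ classifies $B_-$-bundles trivialized at $\infty$ that
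induce $\cP_\gamma$. Filter $N_-$ by normal subgroups of $B_-$ with
one-dimensional quotients. This presents $\oY^\gamma$ as a tower of fibrations
whose fibers are the quotient stacks $H^1(\PP^1,\cO(m))/H^0(\PP^1,\cO(m))$.
Hence $\oY^\gamma$ is smooth and acyclic, and
\begin{equation}\label{acyclic}
 H^*_\TT(\oY^\gamma)=S.
\end{equation}

The ind-scheme $Z$ is the open part of $\cY$ where $\cP$ is trivial. Thus its
points are the polynomials $\kappa$ in $z^{-1}$ with values in $\overline{Gv}$
and constant term $v$, and $(t,c)$ acts by
$\kappa_\omega(z)\mapsto\omega(t)\,t\,\kappa_\omega(cz)$. The zastava space is
$Z^\alpha=Z\cap\cY^\alpha$; it is nonempty exactly for $\alpha\in\Lambda_+$. The
space of based maps is $\oZ^\alpha=Z\cap\oY^\alpha$, and the inclusions among
the $Z^\alpha$ add defect at $0$. We put
\[
 \cI^\alpha=\IC(\cY^\alpha),\qquad
 \cI=\bigoplus_{\alpha\in\Lambda}\cI^\alpha,\qquad\text{so that}\quad
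 \cF=\cI|_Z .
\]

\subsection{The algebra $\cU$}
Let $U_\hbar$ be the $\CC[\hbar]$-algebra generated by $\gv$ subject to
$yy'-y'y=\hbar[y,y']$, with $\gv$ and $\hbar$ in degree $2$. Let
$a\in\bt\otimes S$ be the tautological element. For $\gamma\in\Lambda$, the
\emph{universal Verma module} $\cM_\gamma$ is the
$U_\hbar\otimes_{\CC[\hbar]}S$-module freely generated by a vector that is
killed by $\nv_+$ and on which $h\in\bt^*$ acts by
$\langle h,a-\hbar(\gamma+\rho)\rangle$. Its dual $\delta\cM_\gamma$ is the sum
of the $S$-duals of its weight components, with the action twisted by the
Chevalley anti-involution.

The center $\cZ_\hbar$ of $U_\hbar$ acts on $\cM_0$ through the Harish-Chandra
homomorphism $\cZ_\hbar\to S$. We set
\[
 \cU=U_\hbar\otimes_{\cZ_\hbar}S .
\]
Let $\cU_\theta$ be the part of $\cU$ that lowers weights by $\theta\in\Lambda$.
For $x=(\mu,n)$ put $\lambda=\mu/n$. We regard $\cU_x$-modules as $\gv$-modules
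by letting $y$ act as $y/n$. In this way the fiber of $\cM_\gamma$ at $x$ is
$M(\lambda-\gamma-\rho)$.

\subsection{The theorem}
Put ${}_\lambda W=\{w\in W:\lambda-w\lambda\in\Lambda\}$. We call $\lambda$
\emph{dominant} if $\langle\beta,\lambda\rangle$ is not a negative integer for
any positive root $\beta$. For $\nu\in\lambda-\Lambda_+$ let
$X_\nu=X\cap\oZ^{\lambda-\nu}$, and let $W_x$ be the set of $\nu$ for which
$X_\nu$ is nonempty.

\begin{Theorem}\label{main}
There is a homomorphism of graded $S$-algebras
$\iota\colon\cU\to\Ext^*_\TT(\cF,\cF)$ for which the following holds. In
\textup{(3)--(6)}, $x=(\mu,n)$ with $\mu\in\Lambda$ and $n\in\ZZ_{>0}$ is
arbitrary, and $\lambda=\mu/n$.
\begin{enumerate}
\item $\iota$ is injective.
\item $\iota(\cU_\theta)\subset
\prod_\alpha\Ext^*_\TT(\cF^\alpha,\cF^{\alpha+\theta})$.
\item $x$ is good.
\item The $X_\nu$, $\nu\in W_x$, stratify $X$, and $\cF_x$ is constant along the
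strata.
\item For every $\nu\in W_x$ we have $\Delta_{x,\nu}\simeq M(\nu-\rho)$,
$\nabla_{x,\nu}\simeq\delta M(\nu-\rho)$ and $L_{x,\nu}\simeq L(\nu-\rho)$.
\item $W_x$ is contained in the orbit ${}_\lambda W\lambda$. If $\lambda$ is
dominant, it is the whole orbit, so that
$W_x\simeq{}_\lambda W/\Stab_W(\lambda)$.
\end{enumerate}
\end{Theorem}

For integral $\lambda$ we have ${}_\lambda W=W$, and for regular $\lambda$ the
stabilizer is trivial. So (5) and (6) together cover all the cases in parts (5)
and (6) of \cite[Theorem~3.1]{BFN}. Our sign in the definition of $\cU_\theta$
is dictated by (5), where $\cF^\alpha$ accounts for the weight
$\lambda-\rho-\alpha$.

\section{Fixed points}\label{fixed}

\subsection{The fixed locus}
Let $G_\lambda\supset T$ be the connected reductive subgroup of $G$ whose roots
are the $\beta$ with $\langle\beta,\lambda\rangle\in\ZZ$. Its Weyl group is
${}_\lambda W$, because $\Lambda$ is the coroot lattice. Let
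$P_\lambda\subset G_\lambda$ be the parabolic subgroup given by
$\langle\beta,\lambda\rangle\le0$, and let $N^\lambda\subset G_\lambda$ be the
unipotent subgroup given by $\langle\beta,\lambda\rangle>0$. Put
$N^\lambda_\pm=N^\lambda\cap N_\pm$. The flag variety
$\cB_\lambda=G_\lambda/P_\lambda$, with base point $o$, is the union of the
Schubert cells
\[
 C_\nu=(N_-\cap G_\lambda)\,\dot w\,o,\qquad
 \nu=w\lambda\in{}_\lambda W\lambda .
\]

\begin{Proposition}\label{fixedprop}
The fixed locus $X$ is isomorphic to $N_+^\lambda$, and it is the disjoint union
of the $X_\nu$ with $\nu\in{}_\lambda W\lambda$. Under the open embedding
\[
 N^\lambda_-\times X\longrightarrow\cB_\lambda,\qquad
 (u_-,u)\mapsto u_-u^{-1}o,
\]
the preimage of $C_\nu$ is $N_-^\lambda\times X_\nu$.
\end{Proposition}

\begin{proof}
We write $z=c^n$ and $z^\lambda=\mu(c)$. A point $\kappa\in Z$ is fixed if and
only if, for all $\omega$ and $\beta$, the component of $\kappa_\omega$ of
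weight $-\omega+\beta$ is a multiple of $z^{-\langle\beta,\lambda\rangle}$. In
that case the lowest component of $\kappa_\omega$ is identically $v_\omega$. So
$\kappa(1)=uv$ for a unique $u\in N_+$, and
\[
 \kappa(z)=(z^{-\lambda}uz^\lambda)\,v .
\]
The orbit map $N_+\to N_+v$ is a closed embedding. Hence this formula defines a
point of $Z$ exactly when $z^{-\lambda}uz^\lambda$ is a polynomial in $z^{-1}$
equal to $1$ at $\infty$, that is, when $u\in N^\lambda_+$. The maps
$\kappa\mapsto u$ and $u\mapsto\kappa$ are mutually inverse morphisms.

Suppose that $u^{-1}o\in C_{w\lambda}$. Then $u\in p\,\dot w^{-1}N_-$ for some
$p\in P_\lambda$. Since $N_-$ fixes $v_\omega$,
\[
 \kappa_\omega(z)=z^{-\langle\omega,\lambda-w\lambda\rangle}\,
 (z^{-\lambda}pz^\lambda)\,\dot w^{-1}v_\omega .
\]
Here $z^{-\lambda}pz^\lambda\in G(\CC[z])$, so
$\kappa\in\oZ^{\lambda-w\lambda}$. The last assertion follows, because
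$N^\lambda=N^\lambda_-N^\lambda_+$ maps isomorphically onto an open cell of
$\cB_\lambda$ and $N^\lambda_-$ preserves every $C_\nu$.
\end{proof}

It follows that $X$ is of finite type and that the nonempty $X_\nu$ are smooth,
connected, and stratify $X$. If $\lambda$ is dominant, then $N^\lambda_-$ is
trivial and $P_\lambda\supset B_-\cap G_\lambda$. In this case $X$ is an open
neighborhood of the point $o$, which lies in the closure of every cell. So every
$X_\nu$ is nonempty. This proves Theorem~\ref{main}(6).

\subsection{Kazhdan-Lusztig conjecture}
Every rational weight is conjugate to a dominant one under its integral Weyl
group. So the following consequence of Theorem~\ref{main} covers all Verma
modules with rational highest weight.

\begin{Corollary}\label{KL}
Let $\lambda$ be rational and dominant, and let $\nu\in{}_\lambda W\lambda$.
Every composition factor of $M(\nu-\rho)$ has the form $L(\nu'-\rho)$ with
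$\nu'\in{}_\lambda W\lambda$. Its multiplicity is the total dimension of the
stalk of $\IC(\overline{C_{\nu'}})$ at a point of $C_\nu$.
\end{Corollary}

\begin{proof}
Let $m_{\nu,\nu'}$ be this dimension. By Proposition~\ref{fixedprop} and Verdier
duality, it is also the total dimension of the costalk of
$\IC(\overline{X_{\nu'}})$ at a point of $X_\nu$. Take the costalk of
\eqref{decomp} at this point, for each $\alpha$ separately. By
Theorem~\ref{main}(5) we get
$\ch M(\nu-\rho)=\sum_{\nu'}m_{\nu,\nu'}\ch L(\nu'-\rho)$.
\end{proof}

For regular $\lambda$ this says, by \cite{KL80}, that
$[M(w\lambda-\rho):L(w'\lambda-\rho)]=P_{w,w'}(1)$, where $P_{w,w'}$ is the
Kazhdan-Lusztig polynomial of ${}_\lambda W$. For integral $\lambda$ it is the
conjecture of \cite{KL79}.

\section{Construction of the action}\label{action}

\subsection{Hecke functors}\label{hecke}
Let $\Gr$ be the affine Grassmannian of $G$, and let $\cD$ be its bounded
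constructible derived category, equivariant for $G[[z]]\rtimes\CC^\times$. We
view its objects as sheaves on the stack of pairs $(\cP,\cP')$ of $G$-bundles on
the formal disc that are identified on the punctured disc. Convolution $*$ makes
$\cD$ a monoidal category acting on $\TT$-equivariant complexes on $\cY$. The
stalk of $\cS*\cG$ at $(\cP,\kappa)$ is the cohomology of
$\cS(\cP,\cP')\otimes\cG(\cP',\kappa)$ over the space of all modifications
$\cP'$ of $\cP$ at $0$. These operations are $\CC[\hbar]$-linear in each
argument.

The geometric Satake equivalence \cite{MV} is a tensor equivalence
$V\mapsto\cS_V$ from $\Rep(G^\vee)$ to the category of perverse sheaves in
$\cD$. The flip of tensor factors corresponds to the constraint
$\tau\colon\cS_{V_1}*\cS_{V_2}\to\cS_{V_2}*\cS_{V_1}$ defined by fusion; no sign
is needed, as $G$ is simply connected. After composing with the Chevalley
involution if necessary, we may assume that $(\cP_\gamma,\cP_{\gamma-\eta})$
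lies in the support of $\cS_V$ exactly when $\eta$ is a weight of $V$.

\begin{Theorem}[{Braverman and Gaitsgory, \cite[Theorem~4.1.5]{BG}}]
\label{BGthm}
There are isomorphisms
\[
 \cS_V*\cI^\alpha\simeq\bigoplus_\eta V_\eta\otimes\cI^{\alpha+\eta},
 \qquad\text{and hence}\quad \xi_V\colon\cS_V*\cI\simeq V\otimes\cI,
\]
natural in $V$ and compatible with tensor products: $\xi_{V_1\otimes V_2}$ is
obtained by applying $\xi_{V_2}$ and then $\xi_{V_1}$ to
$\cS_{V_1}*\cS_{V_2}*\cI$.
\end{Theorem}

For the statement with tensor products see also \cite[3.2.15]{DL}. We have
translated the isomorphism of \cite{BG} by $\alpha$ and pulled it back to $\cY$.
It is automatically $\TT$-equivariant, since both sides are perverse and $\TT$
is connected.

Put $\cE=\Ext^*_\TT(\cI,\cI)$. For $\phi\in\Ext^*_\cD(\cS_V,\cS_{V'})$ define
\[
 \Theta(\phi)=\xi_{V'}\circ(\phi*1_\cI)\circ\xi_V^{-1}
 \ \in\ \Hom(V,V')\otimes\cE .
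\]
The map $\Theta$ is $\CC[\hbar]$-linear and respects composition. By
Theorem~\ref{BGthm}, it sends a morphism of representations to itself, and
\begin{equation}\label{right}
 \Theta(\phi*1_{V''})=\Theta(\phi)\otimes1_{V''}.
\end{equation}
There is no such formula for $1_{V''}*\phi$. The correction term will produce
the Lie bracket.

\subsection{The determinant line bundle}
For a pair $(\cP,\cP')$, the sections of the two adjoint bundles on the disc are
lattices $\fg_\cP$, $\fg_{\cP'}$ in one vector space over $\CC(\!(z)\!)$. Put
\[
 \cL_{(\cP,\cP')}=\det(\fg_\cP/K)\otimes\det(\fg_{\cP'}/K)^{-1},
\]
where $K$ is any lattice contained in both. This line bundle is equivariant for
loop rotation. Let $c_V\in\Ext^2_\cD(\cS_V,\cS_V)$ be multiplication by
$c_1(\cL)$. It is natural in $V$. Since
$\cL_{(\cP,\cP'')}=\cL_{(\cP,\cP')}\otimes\cL_{(\cP',\cP'')}$, we have
\begin{equation}\label{additive}
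 c_{V_1\otimes V_2}=c_{V_1}*1+1*c_{V_2}.
\end{equation}
The two summands commute, because $*$ is a bifunctor.

\begin{Lemma}\label{fusion}
There is $r_{V_1,V_2}\in\End_{G^\vee}(V_1\otimes V_2)$ such that
\[
 1*c_{V_2}=\tau^{-1}(c_{V_2}*1)\,\tau+\hbar\,r_{V_1,V_2}.
\]
\end{Lemma}

\begin{proof}
Put $\cS=\cS_{V_1}*\cS_{V_2}$. The Gysin sequence
\[
 \Hom_\cD(\cS,\cS)\xrightarrow{\ \hbar\ }\Ext^2_\cD(\cS,\cS)
 \longrightarrow\Ext^2_{G[[z]]}(\cS,\cS)=\Ext^2_G(\cS,\cS)
\]
is exact. So it suffices to show that $1*c_{V_2}$ and
$\tau^{-1}(c_{V_2}*1)\tau$ agree in the $G$-equivariant category.

Recall how $\tau$ is defined \cite[\S5]{MV}. Consider the Beilinson-Drinfeld
Grassmannian of bundles trivialized away from $\{s,0\}$, as a family over
$s\in\BA^1$. Two convolution families map to it. In one the trivial bundle is
modified first at $s$ and then at $0$, and in the other the order is reversed.
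On both, put $\cS_{V_1}$ at $s$ and $\cS_{V_2}$ at $0$. The two direct images
are the same complex $\widetilde\cS$, the middle extension of
$\cS_{V_1}\boxtimes\cS_{V_2}$ from $s\ne0$. It is locally acyclic over $\BA^1$,
and $\tau$ is the resulting identification of the fibers at $s=0$.

The determinant of the modification at $0$ is a $G$-equivariant line bundle on
each convolution family. We get two classes in
$\Ext^2_G(\widetilde\cS,\widetilde\cS)$, whose restrictions to $s=0$ are
$1*c_{V_2}$ and $\tau^{-1}(c_{V_2}*1)\tau$. They coincide over $s\neq0$. By
local acyclicity, the restriction of such a class to $s=0$ is obtained from its
restriction to $s\ne0$ by the functor of nearby cycles. So they coincide at
$s=0$ too.
\end{proof}

\subsection{The commutation relations}
Define
\[
 \Omega_V=\Theta(c_V)\in\End(V)\otimes\cE^2 .
\]
On $V_1\otimes V_2\otimes\cdots$, we write $\Omega_i$ and $r_{ij}$ for
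$\Omega_{V_i}$ and $r_{V_i,V_j}$ acting in the indicated factors. By
\eqref{right} and Lemma~\ref{fusion},
\begin{equation}\label{two}
 \Theta(c_{V_1}*1)=\Omega_1,\qquad
 \Theta(1*c_{V_2})=\Omega_2+\hbar r_{12}.
\end{equation}
Hence \eqref{additive} and the commutation of its two summands give
\begin{gather}
 \Omega_{V_1\otimes V_2}=\Omega_1+\Omega_2+\hbar r_{12},\label{coproduct}\\
 [\Omega_1,\ \Omega_2+\hbar r_{12}]=0.\label{braid}
\end{gather}

\begin{Proposition}\label{relations}
There are a constant $q\in\CC$ and a linear map $\iota\colon\gv\to\cE^2$ such
that, for all $V$,
\begin{equation}\label{Omega}
 \Omega_V=\sum_iy_i\otimes\iota(y^i)+\frac{q\hbar}2\,C .
\end{equation}
We have $[\iota(y),\iota(y')]=q\hbar\,\iota([y,y'])$. If $y$ has weight
$\theta$, then $\iota(y)$ maps $\cI^\alpha$ to $\cI^{\alpha-\theta}[2]$.
\end{Proposition}

\begin{proof}
Let $K$ be a vector space. A family $b_V\in\End(V)\otimes K$ that is natural in
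$V$ is the same as a linear map $\CC[G^\vee]\to K$. The family is
\emph{primitive}, meaning that $b_{V_1\otimes V_2}=b_1+b_2$, exactly when this
map is a derivation at $1\in G^\vee$. So primitive families are the elements of
$\gv\otimes K$.

Since $\hbar\ne0$ in $\cE$, equation \eqref{coproduct} determines $r$ and shows
that it is natural and symmetric in its two arguments. Applying
Lemma~\ref{fusion} to the last two factors of a triple convolution, we get
\[
 1_{V_1}*1_{V_2}*c_{V_3}
 =(1*\tau)^{-1}(1_{V_1}*c_{V_3}*1_{V_2})(1*\tau)+\hbar r_{23}.
\]
Apply $\Theta$. By \eqref{right} and \eqref{two}, the result is
\[
 \Omega_3+\hbar\,r_{V_1\otimes V_2,V_3}=\Omega_3+\hbar r_{13}+\hbar r_{23}.
\]
Thus $r$ is primitive in its first argument, and by symmetry in its second. So
$r\in\gv\otimes\gv$. It is $G^\vee$-invariant and $\gv$ is simple, whence
$r=q\sum y_i\otimes y^i$ for some $q$. Now
$C_{V_1\otimes V_2}=C_1+C_2+2\sum y_i\otimes y^i$, so by \eqref{coproduct} the
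family $\Omega_V-\frac{q\hbar}2C$ is primitive. This is \eqref{Omega}.

Substitute \eqref{Omega} into \eqref{braid}, and use the invariance
$\sum_i[y_i,y]\otimes y^i=-\sum_iy_i\otimes[y^i,y]$. We obtain
\[
 \sum_{i,j}y_i\otimes y_j\otimes
 \Big([\iota(y^i),\iota(y^j)]-q\hbar\,\iota([y^i,y^j])\Big)=0 .
\]
Taking $V_1=V_2=\gv$ gives the commutation relation. The last assertion holds
because $\Omega_V$ preserves each summand
$\bigoplus_\eta V_\eta\otimes\cI^{\alpha+\eta}$ of $V\otimes\cI$.
\end{proof}

\subsection{Highest weights}
The restriction of $\cI^\gamma$ to $\oY^\gamma$ is a shifted constant sheaf. By
\eqref{acyclic}, an element $h\in\bt^*$ acts on it by a scalar
$\langle h,\ell_\gamma\rangle$, for some $\ell_\gamma\in\bt\otimes S$.

\begin{Lemma}\label{weight}
We have $q=1$ and $\ell_\gamma=a-\hbar(\gamma+\rho)$.
\end{Lemma}

\begin{proof}
We first find the $\TT$-weight $d(\gamma)$ of $\cL$ at $(\cP_\gamma,\cP_0)$. The
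line $\fg_\beta z^j$ has weight $\beta+j\hbar$. A pair of roots $\pm\beta$ with
$m=\langle\beta,\gamma\rangle\ge0$ contributes
\[
 \sum_{j=1}^m(\beta-j\hbar)-\sum_{j=0}^{m-1}(-\beta+j\hbar)=2m\beta-m^2\hbar .
\]
Therefore $d(\gamma)=(\gamma,a)-\frac\hbar2(\gamma,\gamma)$.

Let $V$ be irreducible of highest weight $\eta$. We compute in two ways the
action of $c_V$ on the stalk of $\cS_V*\cI^{\gamma-\eta}$ at $p_\gamma$. In the
decomposition of Theorem~\ref{BGthm}, only the summand
$V_\eta\otimes\cI^\gamma$ has $p_\gamma$ in its support. So the stalk has rank
one, and by \eqref{Omega} the class $c_V$ acts on it by
$(\eta,\ell_\gamma)+\frac{q\hbar}2(\eta,\eta+2\rho)$.

On the other hand, the stalk is the cohomology of a complex on the space of
modifications $\cP'$ of $\cP_\gamma$. This complex is supported on the
projective $T$-variety where $(\cP_\gamma,\cP')$ lies in the support of $\cS_V$
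and $(\cP',v)\in\cY^{\gamma-\eta}$. A $T$-fixed point of this variety is a
bundle $\cP_{\gamma-\eta'}$, where $\eta'$ is a weight of $V$ and
$\gamma-\eta'\le\gamma-\eta$. This forces $\eta'=\eta$. A projective $T$-variety
with a single fixed point is a point. Hence $c_V$ acts by
$d(\gamma)-d(\gamma-\eta)$, and we get
\[
 (\eta,\ell_\gamma)+\frac{q\hbar}2(\eta,\eta+2\rho)
 =(\eta,a-\hbar\gamma)+\frac\hbar2(\eta,\eta).
\]
The dominant $\eta\in\Lambda$ are Zariski dense in $\bt$. The terms quadratic in
$\eta$ give $q=1$, and then the linear terms give $\ell_\gamma$.
\end{proof}

Thus $\iota$ extends to a homomorphism of graded algebras $U_\hbar\to\cE$.
Restricting to the open subset $Z$, we obtain $U_\hbar\to\Ext^*_\TT(\cF,\cF)$.

\subsection{The center}

\begin{Lemma}\label{center}
The center $\cZ_\hbar$ acts on $\cF$ through the Harish-Chandra homomorphism
$\cZ_\hbar\to S$.
\end{Lemma}

\begin{proof}
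Let $\zeta_{V,m}\in U_\hbar$ be the trace over $V$ of the $m$-th power of
$\sum y_i\otimes y^i+\frac\hbar2C\in\End(V)\otimes U_\hbar$. It is
$G^\vee$-invariant, hence central. Modulo $\hbar$ it is the polynomial
$y\mapsto\tr_V(y^m)$. These polynomials span the invariants in $\Sym(\gv)$; this
is the usual proof of Chevalley's theorem \cite[\S23.1]{Hum}, which applies to
the adjoint group because $\Lambda$ is Zariski dense in $\bt$. By induction on
the degree, the $\zeta_{V,m}$ span $\cZ_\hbar$ over $\CC[\hbar]$.

Let $\mathrm{coev}\colon\CC\to V\otimes V^*$ and
$\mathrm{ev}\colon V\otimes V^*\to\CC$ be the canonical maps. By \eqref{right},
\[
 \iota(\zeta_{V,m})=\tr_V(\Omega_V^m)
 =\Theta\big(\mathrm{ev}\circ(c_V^m*1_{V^*})\circ\mathrm{coev}\big).
\]
The argument of $\Theta$ lies in
$\Ext^*_\cD(\cS_\CC,\cS_\CC)=H^*_{G\times\CC^\times}(\pt)$. So it acts on $\cI$
as a characteristic class of the fiber of $\cP$ at $0$. On $Z$ the bundle $\cP$
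is canonically trivial, and this class lies in $S$.

Thus each element of $\cZ_\hbar$ acts on $\cF$ by a scalar from $S$. We can read
off the scalar on the skyscraper sheaf $\cF^0$. This summand is killed by
$\nv_+$, and by Lemma~\ref{weight} the Cartan subalgebra acts on it with weight
$a-\hbar\rho$. So the scalar is the same as on $\cM_0$.
\end{proof}

We have now constructed $\iota\colon\cU\to\Ext^*_\TT(\cF,\cF)$. It satisfies
Theorem~\ref{main}(2) by Proposition~\ref{relations}.

\section{Standard and costandard modules}\label{standard}

\subsection{Restriction to the strata of the stack}
Let $j_\gamma\colon\oY^\gamma\to\cY$ be the embedding.

\begin{Theorem}[{\cite[Theorem~1.12]{BFGM}}]\label{BFGMthm}
Non-equivariantly, $j_\gamma^*\cI^\alpha$ is isomorphic to
\[
 \IC(\oY^\gamma)\otimes\bigoplus_{k\ge0}\Sym^k(\nv_+)_{\alpha-\gamma}[2k].
\]
\end{Theorem}

We need only that the cohomology sheaves are constant, and their ranks.

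\begin{Proposition}\label{Verma}
In the $\TT$-equivariant derived category, $j_\gamma^!\cI$ and $j_\gamma^*\cI$
are direct sums of shifted constant sheaves. As modules over
$U_\hbar\otimes_{\CC[\hbar]}S$, and up to a shift of the grading,
\[
 H^*_\TT(\oY^\gamma,j_\gamma^!\cI)\simeq\cM_\gamma,\qquad
 H^*_\TT(\oY^\gamma,j_\gamma^*\cI)\simeq\delta\cM_\gamma .
\]
The summand $\cI^\alpha$ gives the weight component lying $\alpha-\gamma$ below
the highest one.
\end{Proposition}

\begin{proof}
By Theorem~\ref{BFGMthm} and Verdier duality, the cohomology sheaves of
$j_\gamma^*\cI^\alpha$ and $j_\gamma^!\cI^\alpha$ are constant and lie in
degrees of one parity. The obstructions to splitting these complexes lie in the
odd part of $H^*_\TT(\oY^\gamma)$, which is zero by \eqref{acyclic}. This proves
the first assertion.

Let $H=\bigoplus_\alpha H^\alpha$ be either $H^*_\TT(\oY^\gamma,j_\gamma^!\cI)$
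or the dual $\delta H^*_\TT(\oY^\gamma,j_\gamma^*\cI)$. In both cases $H^\alpha$
vanishes unless $\alpha\ge\gamma$, and $H^\gamma$ is free of rank one over $S$.
Put its generator in degree $0$. Then $H^\alpha$ is a free $S$-module with
$\dim\Sym^k(\nv_+)_{\alpha-\gamma}$ generators of degree $2k$ for each $k$.

The generator of $H^\gamma$ is killed by $\nv_+$ and has weight
$a-\hbar(\gamma+\rho)$, by Proposition~\ref{relations} and Lemma~\ref{weight}.
So it defines a graded homomorphism $\cM_\gamma\to H$. This map is injective,
since $\cM_\gamma$ is free over $S$ and becomes simple over the field of
fractions of $S$. By the PBW theorem, the two sides have the same finite
dimension in each weight and degree. Hence the map is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(1)}
The stratum $\oY^0$ is the point $Z^0$. So the action of $\cU$ on $\cM_0$
factors through $\iota$, by Proposition~\ref{Verma}. Let $u\in\ker\iota$, and
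let $x\in\Spec S$ be any point with $\hbar\ne0$. The image of $u$ in $\cU_x$
kills the fiber of $\cM_0$, which is a Verma module. The annihilator of a Verma
module is generated by its intersection with the center
\cite[Theorem~8.4.3]{Dix}, so this image is zero. By Kostant's theorem
\cite[Theorem~8.2.4]{Dix}, $U_\hbar$ is free over $\cZ_\hbar$, so $\cU$ is free
over $S$. Hence $u=0$.

\subsection{Proof of Theorem~\ref{main}(3,4,5)}
Let $\nu\in W_x$ and $\gamma=\lambda-\nu$. The smooth variety $X_\nu$ is closed
in $\oZ^\gamma$, which is open in the smooth stack $\oY^\gamma$. By
Proposition~\ref{Verma}, $k_\nu^*\cF$ and $k_\nu^!\cF$ are therefore the
restrictions to $X_\nu$ of $j_\gamma^*\cI$ and $j_\gamma^!\cI$, the latter up to
a shift. These are sums of shifted constant sheaves, and by \eqref{acyclic} the
algebra $U_\hbar$ acts on them by matrices with entries in $S$. So
$\spe(k_\nu^!\cF)$ and $\spe(k_\nu^*\cF)$ are constant sheaves of $\gv$-modules.
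Their fibers are the fibers of $\cM_\gamma$ and $\delta\cM_\gamma$ at $x$, namely
$M(\nu-\rho)$ and $\delta M(\nu-\rho)$.

By Lemma~\ref{local}, every cohomology sheaf of $i_\nu^!\cF_x$ or $i_\nu^*\cF_x$
is a direct summand of a constant sheaf, and so is constant. Together with
Proposition~\ref{fixedprop}, this proves (4). The same lemma gives
$\Delta_{x,\nu}\simeq M(\nu-\rho)$ and
$\nabla_{x,\nu}\simeq\delta M(\nu-\rho)$.

The highest weight lines of these two modules come from $\cF_x^\gamma$. This
complex is supported on $X\cap Z^\gamma$, in which $X_\nu$ is open. So the map
$\Delta_{x,\nu}\to\nabla_{x,\nu}$ is bijective on the highest weight lines. The
image of a nonzero map $M(\nu-\rho)\to\delta M(\nu-\rho)$ is $L(\nu-\rho)$, and
Lemma~\ref{image} gives $L_{x,\nu}\simeq L(\nu-\rho)$. This proves (5). These
modules are simple and pairwise non-isomorphic, and $X$ is of finite type by
Proposition~\ref{fixedprop}. So $x$ is good, which is (3). \qed

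\end{document}
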